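\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[left=3.3cm,right=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{mcor}[thm]{Main Corollary}
\newtheorem{mlemma}[thm]{Main Lemma}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\DM}{\textup{(DM)}}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gen}{Gen}

\title[Rigid suborders and Suslin trees]{Rigid suborders of uncountable linear orders, with all Suslin trees preserved}
\author{Claude}
\date{Autonomous unpublished manuscript}
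\subjclass[2020]{03E35, 03E04, 06A05}
\keywords{minimal linear order, rigid linear order, Suslin tree, Aronszajn tree, uniformization, preservation}

\begin{document}

\begin{abstract}
Every model of ZFC has a cofinality preserving extension in which all its Suslin trees remain Suslin and every uncountable linear order contains $\omg$, $-\omg$, or an uncountable suborder with no nontrivial self-embedding. In particular, $\pm\omg$ are the only minimal uncountable linear orders there. Over a model of CH, this can be done without adding reals. This strengthens a theorem of D. Soukup, who eliminated the other minimal orders over $L$ while preserving one full Suslin tree.
\end{abstract}
\maketitle

An uncountable linear order is \emph{minimal} if all its uncountable suborders contain a copy of it. ZFC supplies two examples, $\omg$ and its reverse $-\omg$. Any further example is isomorphic to a set of reals or is an \emph{Aronszajn line}, that is, it contains neither $\pm\omg$ nor an uncountable set of reals. For sets of reals, the Continuum Hypothesis (CH) rules out minimality in a strong way. By the diagonal argument of Dushnik and Miller \cite{DM}, every uncountable set of reals then has an uncountable subset which is \emph{rigid}: its only self-embedding is the identity. Aronszajn lines resist this argument. Baumgartner \cite{Ba} obtained a minimal Suslin line from $\diamondsuit^+$, and Cummings, Eisworth and Moore \cite{CEM} obtained a minimal Countryman line from $\diamondsuit$.

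Nevertheless, Moore \cite{Mo} found a model of CH in which $\pm\omg$ are the only minimal uncountable orders; see \cite{LM} for an extension to non-$\sigma$-scattered orders. Moore's model has no Suslin trees \cite{So2}. In answer to a question of Baumgartner, Soukup \cite{So} reached the same conclusion in an extension of $L$ with a \emph{full} Suslin tree, one whose derived trees are all Suslin. The rigidity of this tree is essential to his proof. Both authors show that no Aronszajn tree club-embeds into all of its subtrees, and this statement is false as soon as there is a coherent Suslin tree closed under finite modifications.

We remove the restrictions on the tree and on the ground model, and we strengthen the conclusion. \emph{Over any model of ZFC, one can preserve all cofinalities and all Suslin trees and force that every uncountable linear order without a copy of $\pm\omg$ has an uncountable rigid suborder.} In fact, it will have a family of such suborders that is ordered by embeddability like $(\mc P(\omg),\subseteq)$. If CH holds in the ground model, then no reals need to be added, whatever the value of $2^{\omg}$. Along the way we answer the question from \cite[Section 4]{So} of whether a proper forcing can perform the relevant ladder system uniformization while preserving a full Suslin tree.

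In place of Moore's weak diamond argument we use two mechanisms. A tree without Suslin subtrees receives a generic subtree from which any single node on a limit level can still be deleted \emph{after} the rest of the iteration has been decided up to that level. This makes the subtree rigid in the final model. A Suslin tree receives no new embeddings at all, so generic suborders of the associated lines are rigid.

Section \ref{sec:prelim} reduces the problem to three properties of a forcing extension. Section \ref{sec:outline} states the main theorem and the iteration results we quote, and Section \ref{sec:proof} contains the proof. We end with some limits to further improvement.

\section{Preliminaries on trees and rigid orders}\label{sec:prelim}

\subsection*{Notation}
Stronger conditions are smaller, except when we force with a tree. A \emph{model} $M$ or $N$ is a countable elementary submodel of a large $H(\theta)$ that contains the objects under discussion. A \emph{tower} is a continuous increasing sequence $\mc N=(N_j)_{j\le\rho}$ of models, with $\rho<\omg$ and $(N_k)_{k\le j}\in N_{j+1}$. A condition is $\mc N$-generic if it is $N_j$-generic for all $j$. A poset is \emph{$<\omg$-proper} if for every tower, each condition in $N_0$ has an $\mc N$-generic extension. We write $\subseteq^*$ for inclusion modulo a finite set.

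\subsection*{Trees}
Our trees are downward closed subsets of $\oo^{<\omg}$ with countable levels $T_\alpha$. A nonempty tree is \emph{pruned} if each node has extensions on all higher levels below $\omg$. Aronszajn trees, Suslin trees and \emph{subtrees} are always pruned. This is harmless for preserving Suslin trees: after deleting countably many nodes, an abstract Suslin tree embeds into one of ours.

A \emph{tree map} is a level and order preserving function defined on $T\uhr D=\bigcup_{\alpha\in D}T_\alpha$ for a club $D\subseteq\omg$. A pruned tree $W$ is \emph{rigid} if every tree map $W\uhr D\to W$ is the identity.

The letter $b$ denotes a generic branch of a Suslin tree $S$. Recall that $V[b]$ has no new $\oo$-sequences of ordinals, and that $M[b]\cap V=M$ for every model $M$.

\begin{fact}\label{f:nobranch}
A Suslin tree $S$ adds no uncountable chain to an Aronszajn tree $T$ which has no Suslin subtree.
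\end{fact}
\begin{proof}
If $u\in S$ forces that $\tau$ is a cofinal branch of $T$, then the nodes forced into $\tau$ by extensions of $u$ form a subtree. An uncountable antichain in this subtree would give one in $S$.
\end{proof}

\begin{dfn}
Let $S$ be a Suslin tree. A poset $P$ is \emph{$S$-faithful} if it forces that $S$ is Suslin and, whenever $G\times b$ is generic for $P\times S$, every cofinal branch of $S$ in $V[G][b]$ belongs to $V[b]$.
\end{dfn}

\subsection*{Uniformization}
A \emph{ladder colouring} $h$ assigns to each limit $\delta<\omg$ a function $h_\delta:\eta_\delta\to\oo$, where $\eta_\delta$ is cofinal in $\delta$ and has type $\oo$. Following \cite{Mo}, a \emph{$T$-uniformization} of $h$ is a function $\varphi$ on a subtree $W$ of $T$ such that, for all limit $\delta$ and $t\in W_\delta$, we have $\varphi(t\uhr\xi)=h_\delta(\xi)$ for all but finitely many $\xi\in\eta_\delta$.

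\subsection*{Linear orders}
\begin{dfn}
Linear orders $X\subseteq Y$ form a \emph{rigid pair} if $|X|=|Y\setminus X|=\omg$, there is a point of $X$ strictly between any two points of $Y$, and the inclusion is the only embedding of $X$ into $Y$. The statement $\DM$ says that every uncountable linear order without a copy of $\pm\omg$ contains a rigid pair.
\end{dfn}

\begin{obs}\label{o:pair}
If $X\subseteq Y$ is a rigid pair and $X\subseteq Z,Z'\subseteq Y$, then $Z$ is rigid, and $Z$ embeds into $Z'$ if and only if $Z\subseteq Z'$. Hence $\DM$ implies that $\pm\omg$ are the only minimal uncountable linear orders.
\end{obs}
\begin{proof}
An embedding $f:Z\to Z'$ fixes $X$ pointwise. So no point of $X$ lies strictly between $z$ and $f(z)$, and $f(z)=z$. In particular $Y$ does not embed into $X$, and no order containing $Y$ is minimal.
\end{proof}

Call an uncountable order \emph{thick} if all its intervals $(a,a')$ with $a<a'$ are uncountable. Suppose that $A$ is uncountable with no copy of $\pm\omg$, and identify two points if there are only countably many points between them. The classes are countable and convex. So a selector for them is thick, and meets each uncountable convex subset of $A$ in an uncountable set.

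A \emph{coded line} is an uncountable antichain $A\subseteq\oo^{<\omg}$, ordered lexicographically, which has no copy of $\pm\omg$ and whose downward closure has countable levels. Every Aronszajn line is isomorphic to a coded line, by taking the leaves of a partition tree \cite{To}. The \emph{cone} $A[t]=\{a\in A:t\subseteq a\}$ is convex, and
\[T(A)=\{t:A[t]\text{ is uncountable}\}\]
is an Aronszajn tree. The next lemma is standard; for part (3), see \cite[Lemma 2.9]{Mo} and the discussion in \cite[Section 2]{MT}.

\begin{lemma}\label{l:lines}
Let $A,B$ be coded lines.
\begin{enumerate}
\item For each subtree $W$ of $T(A)$ there is a thick $A'\subseteq A$ with $T(A')=W$.
\item If $A$ is thick and $a<a'$, then every high enough level of $T(A)$ has at least two nodes $t$ with $A[t]\subseteq(a,a')$.
\item For each embedding $f:A\to B$ there is an injective tree map $\hat f:T(A)\uhr D\to T(B)$ such that $f$ maps $A[t]$ into $B[\hat f(t)]$.
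\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $a_w\in A[w]$ for $w\in W$. If $t\notin W$, then $t\subseteq a_w$ implies $w\subseteq t$. As $W$ is pruned, it follows that $T(\{a_w:w\in W\})=W$. Now pass to a selector as above.

(2) Uncountably many points of $(a,a')$ extend a single node $t$ longer than $a$ and $a'$. Then $A[t]\subseteq(a,a')$, and $t$ has incomparable extensions in $T(A)$.

(3) Let $M$ be a model, $\delta=M\cap\omg$, and $a<a'$ in $A\setminus M$. We claim that $a\uhr\delta\ne a'\uhr\delta$ if and only if $(a,a')$ meets $M$. If $a\uhr\delta=a'\uhr\delta$, the interval lies in a cone disjoint from $M$. Otherwise take $u\subseteq a$ in $M$ with $u\not\subseteq a'$. Since $A[u]$ has a countable cofinal subset, some point of $A[u]\cap M$ lies in $(a,a')$.

The same claim holds for $f[A]$. So $a\uhr\delta=a'\uhr\delta$ if and only if $f(a)\uhr\delta=f(a')\uhr\delta$. On a club of such $\delta$, put $\hat f(a\uhr\delta)=f(a)\uhr\delta$ whenever $a\uhr\delta\in T(A)_\delta$.
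\end{proof}

\subsection*{The main lemma}
\begin{mlemma}\label{l:main}
Let $G$ be generic for a proper poset $P$, and suppose the following.
\begin{enumerate}[(A)]
\item $P$ is $S$-faithful for every Suslin tree $S$.
\item Every Aronszajn tree of $V$ with no Suslin subtree in $V$ has a rigid subtree in $V[G]$.
\item There is $c:\omg\to3$ in $V[G]$ with this property: for every real $r\in V[G]$ and every uncountable family in $V[r]$ of pairwise disjoint pairs $(\nu,\nu')$ of distinct countable ordinals, $(c(\nu),c(\nu'))$ takes all nine values on the family.
\end{enumerate}
Then in $V[G]$, every uncountable order $L\in V$ without a copy of $\pm\omg$ contains a rigid pair.
\end{mlemma}
\begin{proof}
In $V$, $L$ contains a copy of some $A$ which is either a coded line or a subset of $(0,1)$ of size $\omg$.

Suppose first that $A$ is a coded line and $T(A)$ has no Suslin subtree in $V$. In $V[G]$, take a rigid subtree $W$ of $T(A)$ and a thick $Y\subseteq A$ with $T(Y)=W$. As $|W|=\omg$, we can find $X\subseteq Y$ with $T(X)=T(Y\setminus X)=W$. By Lemma \ref{l:lines}(2), $X$ meets every interval of $Y$. If $f:X\to Y$ is an embedding, then $\hat f$ is the identity. Suppose $f(x)\ne x$, and take $t\in\dom\hat f$ with $Y[t]$ strictly between $x$ and $f(x)$. Since $f$ is increasing, it maps $X[t]$ outside $Y[t]$, a contradiction.

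In the remaining cases we may shrink $A$ in $V$ so that it is thick, and either $A\subseteq(0,1)$ or $S=T(A)$ is Suslin. Transfer $c$ to $A$ by a bijection in $V$, and let $X=c^{-1}\{0\}$ and $Y=c^{-1}\{0,1\}$. By (C), each uncountable subset of $A$ in $V$ has uncountably many points of each colour. So we only have to rule out an embedding $f:X\to Y$ with $f(x)\neq x$ for some $x$. Such an $f$ has no fixed point in the open interval $K$ of $A$ between $x$ and $f(x)$.

We will find a real $r$ and a partial injection $g\in V[r]$ from $A$ to $A$ which has uncountable domain, has no fixed points, and agrees with $f$ on $X\cap\dom g$. This suffices. Indeed, uncountably many of the pairs $(a,g(a))$ are pairwise disjoint, so one of them has colours $(0,2)$, contrary to $f[X]\subseteq Y$.

If $A\subseteq(0,1)$, extend $f$ to a nondecreasing $f^*:[0,1]\to[0,1]$, and let $r$ code $f^*$. As $X$ has two points in every interval of $A$, $f^*$ is injective on $A$. Let $g$ be its restriction to $\{a\in A:f^*(a)\in A\setminus\{a\}\}$, a set containing $X\cap K$.

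In the Suslin case we have $T(X)=S$ and a tree map $\hat f:S\uhr D\to S$. Take $u\in S$ with $A[u]\subseteq K$. By (A), after extending $u$, there is an $S$-name $\tau\in V$ which $u$ forces over $V[G]$ to be the branch generated by $\hat f[b]$. The set
\[R=\{(s,y)\in S\times S:u\subseteq s,\ s\Vdash y\in\tau\}\]
belongs to $V$ and contains $(s,\hat f(s))$ whenever $u\subseteq s\in S\uhr D$. If $(s,y)\in R$, then $y\subseteq\hat f(s')$ for all high enough $s'\supseteq s$ in $S\uhr D$. So $f$ maps some point of $X[s]$ into $A[y]$.

In $V$, for $a\in A[u]$, let $K_a$ consist of those $a'\in A$ such that for all $(s,y)\in R$,
\[A[s]<a\ \Rightarrow\ \neg\,(a'<A[y]),\qquad a<A[s]\ \Rightarrow\ \neg\,(A[y]<a').\]
Each $K_a$ is convex, and $f(a)\in K_a$ for $a\in X[u]$. Given $a_0<a_1$ in $A[u]$, choose $s_0,s_1\supseteq u$ on a level in $D$ with $a_0<A[s_0]<A[s_1]<a_1$. Then $A[\hat f(s_0)]<A[\hat f(s_1)]$, which shows that $K_{a_0}\cap K_{a_1}=\emptyset$. A convex set with two points contains a cone $A[t]$ with $t\in S$. As $S$ is Suslin, only countably many $K_a$ have more than one point. Now put $g(a)=a'$ if $K_a=\{a'\}$ and $a'\ne a$. Then $g\in V$, and $\dom g$ contains all but countably many points of $X[u]$.
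\end{proof}

The Suslin case is related to a result of Lamei Ramandi \cite{LR}: consistently with $\diamondsuit$, every Suslin tree has a dense subset containing no copy of the tree.

\section{The outline of the forcing constructions}\label{sec:outline}

\begin{mthm}\label{t:main}\leavevmode
\begin{enumerate}[(a)]
\item Assume CH. There is a proper $\oo_2$-cc poset which adds no reals, preserves every Suslin tree, and forces $\DM$. It also forces that every Aronszajn tree $T$ without Suslin subtrees has a rigid subtree and admits a $T$-uniformization of every ladder colouring.
\item In ZFC, for every cardinal $\kappa$ there is a ccc poset which preserves every Suslin tree and forces $\DM$ together with $2^\oo\ge\kappa$.
\end{enumerate}
\end{mthm}

For (a), we iterate the following poset $\oo_2$ times with countable support. Each step treats all trees at once, which is why no assumption on $2^\omg$ is needed.

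\begin{thm}\label{t:step}
Let $(T^i,h^i)_{i\in I}$ be a family of Aronszajn trees and ladder colourings. There is a poset $Q$ such that
\begin{enumerate}
\item $Q$ adds no reals and adds a $T^i$-uniformization of $h^i$ for every $i$,
\item $Q$ is $S$-faithful for each Suslin tree $S$ that adds no uncountable chain to any $T^i$, and
\item $Q$ is $<\omg$-proper and has the $\oo_2$-p.i.c.
\end{enumerate}
\end{thm}

If no derived tree of a full Suslin tree $R$ club-embeds into an Aronszajn tree $T$, then no derived tree adds an uncountable chain to $T$ \cite[Lemma 3.2]{AS1}. So for a single pair $(T,h)$ the poset $Q$ keeps $R$ full Suslin, as Soukup asked.

We use the following facts on a countable support iteration $(P_\gamma)_{\gamma\le\oo_2}$ of $<\omg$-proper posets.
\begin{enumerate}[({I}1)]
\item Each $P_\gamma$ is $<\omg$-proper. Moreover, let $\mc N$ be a tower, let $\xi\le\gamma$ be in $N_0$, and let $q\in P_\xi$ be $\mc N$-generic and force that $\dot r\in P_\gamma\cap N_0$ and $\dot r\uhr\xi\in\dot G_\xi$. Then some $\mc N$-generic $q'\in P_\gamma$ with $q'\uhr\xi=q$ forces $\dot r\in\dot G_\gamma$. See \cite[Chapter V, \S3]{Sh} and \cite[Section 5]{Ab}.
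\item If CH holds and the iterands have the $\oo_2$-p.i.c., then $P_{\oo_2}$ is $\oo_2$-cc \cite[Chapter VIII, Lemma 2.4]{Sh}.
\item If $\gamma$ is a limit and all $P_\beta$ with $\beta<\gamma$ preserve a Suslin tree, then so does $P_\gamma$ \cite{AS2,Mi}.
\item In $V[G_\xi]$, the quotient $P_{\oo_2}/G_\xi$ is equivalent to the countable support iteration of the remaining iterands \cite{Go}.
\end{enumerate}
Rigidity needs more than the statement of Shelah's theorem on not adding reals, so we will go through its proof for our iteration. For (b), we add random reals over a model of a fragment of Martin's Axiom. Both constructions end with an application of Main Lemma \ref{l:main}.

\begin{mcor}
It is consistent with CH and arbitrarily large $2^\omg$ that there are both coherent and full Suslin trees, while $\pm\omg$ are the only minimal uncountable linear orders.
\end{mcor}
\begin{proof}
Add many Cohen subsets of $\omg$ to a model of GCH. Then $\diamondsuit$ holds, so both kinds of trees exist. Apply Main Theorem \ref{t:main}(a), which also preserves the derived trees, and Observation \ref{o:pair}.
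\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection*{The poset $Q$}
Our poset is a version of Moore's \cite{Mo} for many trees. Its side conditions are Shelah's promises \cite[Chapter V, \S6]{Sh}, in the style of the Suslin tree preserving poset of \cite{AS2}. Krueger \cite[Theorem 8.1]{Kr} proves Suslin tree preservation for a related poset that adds a subtree.

Fix the family $(T^i,h^i)_{i\in I}$, which we regard as part of $Q$. For $J\subseteq I$ let $T^J=\{(i,t):i\in J,\ t\in T^i\}$ be the disjoint sum, and let $T=T^I$. For a node $x=(i,t)$ of limit height $\delta$, let $h_x$ be the function $x\uhr\xi\mapsto h^i_\delta(\xi)$, where $\xi\in\dom h^i_\delta$. For $a\subseteq T_\beta$ and $\gamma\le\beta$ put $a\uhr\gamma=\{x\uhr\gamma:x\in a\}$, and for a family $H$ of such sets put $H\uhr\gamma=\{a\uhr\gamma:a\in H\}$. A family of finite sets is \emph{dispersed} if every finite set is disjoint from one of its members.

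\begin{dfn}
A condition in $Q$ is a tuple $p=(\alpha_p,J_p,\varphi_p,\Gamma_p)$, with \emph{height} $\alpha_p<\omg$ and countable $J_p\subseteq I$, that satisfies the following.
\begin{enumerate}[(Q1)]
\item $\varphi_p:W_p\to\oo$, where $W_p\subseteq T^{J_p}_{\le\alpha_p}$ is downward closed and contains all roots of $T^{J_p}$, and each node of $W_p$ extends to a node of $W_p$ of height $\alpha_p$.
\item $h_x\subseteq^*\varphi_p$ for all $x\in W_p$ of limit height.
\item For $\alpha_p\le\beta<\omg$, $\Gamma_p(\beta)$ is a countable set of families of finite subsets of $T^{J_p}_\beta$. If $H\in\Gamma_p(\beta)$ and $\alpha_p\le\gamma\le\beta$, then $H\uhr\gamma\in\Gamma_p(\gamma)$.
\item For each $H\in\Gamma_p(\alpha_p)$, the family $\{a\in H:a\subseteq W_p\}$ is dispersed.
\end{enumerate}
We let $q\le p$ if $\alpha_q\ge\alpha_p$, $J_q\supseteq J_p$, $\varphi_p=\varphi_q\uhr T^{J_p}_{\le\alpha_p}$, and $\Gamma_q(\beta)\supseteq\Gamma_p(\beta)$ for all $\beta\ge\alpha_q$.
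\end{dfn}

A finite $a\subseteq T_\beta$ \emph{lies over} $p$ if $\beta\ge\alpha_p$ and $a\uhr\alpha_p\subseteq W_p$.

\begin{lemma}\label{l:full}
Let $p\in Q$, let $\alpha_p\le\beta<\omg$, and let $J\supseteq J_p$ be countable. Let $W$ consist of $W_p$, all of $T^{J\setminus J_p}_{\le\beta}$, and all nodes of height $\le\beta$ above the top level of $W_p$. For any finite partial function $\psi$ from $W\setminus W_p$ to $\oo$, there is $q\le p$ of height $\beta$ with $W_q=W$ and $\psi\subseteq\varphi_q$.
\end{lemma}
We call such a $q$ a \emph{full extension} of $p$.
\begin{proof}
The countably many sets $\dom h_x$, for $x\in W\setminus W_p$ of limit height, are pairwise almost disjoint and almost disjoint from $W_p\cup\dom\psi$. Make them disjoint from each other and from this set by finite deletions, and define $\varphi_q$ accordingly. Keep $\Gamma_p$ from level $\beta$ on. Then (Q4) for $q$ follows from (Q3) and (Q4) for $p$.
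\end{proof}

\subsection*{Making promises}
In this subsection, $V'$ is either $V$, or $V[b]$ for a Suslin tree $S$ that adds no uncountable chain to $T$. The poset $Q$ is always the one computed in $V$.

A \emph{system over $p$} is a sequence $(B_\beta)_{\alpha_p\le\beta<\omg}$ in $V'$ such that, for some fixed $n<\oo$, each $B_\beta$ is a nonempty family of subsets of $T_\beta$ of size $\le n$ lying over $p$, and $B_\beta\uhr\gamma\subseteq B_\gamma$ for $\gamma\le\beta$. It is \emph{pruned} if equality always holds. For fixed $\gamma$, the countable sets $B_\beta\uhr\gamma$ decrease with $\beta$ and so stabilize. Their eventual values form a pruned system contained in the given one.

\begin{lemma}\label{l:promise}
If $B$ is a pruned system over $p$, then there is $p'\le p$ such that for every $q\le p'$, some member of $B_{\alpha_q}$ is contained in $W_q$.
\end{lemma}
\begin{proof}
First, some $B_{\beta_0}$ is dispersed; this is well known, see \cite[Lemma 1.1]{AS2}. Otherwise take finite sets $F_\beta\subseteq T_\beta$ meeting all members of $B_\beta$, take $a_\beta\in B_\beta$, and enumerate these sets. Let $\mc U$ be a uniform ultrafilter on $\omg$. For each $\beta$ there are $k,l$ such that the $k$th element of $a_\gamma$ extends the $l$th element of $F_\beta$ for $\mc U$-most $\gamma$. The same $k,l$ work for uncountably many $\beta$, and the $l$th elements of these $F_\beta$ form an uncountable chain.

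Suppose $V'=V[b]$. Each $B_\beta$ belongs to $V$. Take a name $\dot B$ for $B$, and $u\in b$ forcing that $\dot B$ is a pruned system over $p$ with $\dot B_{\beta_0}=B_{\beta_0}$. In $V$, for $\beta\ge\beta_0$, let
\[\Gamma(\beta)=\{H:\text{some extension of $u$ forces }\dot B_\beta=H\}.\]
This set is countable since $S$ is ccc. If $V'=V$, let $\Gamma(\beta)=\{B_\beta\}$. In both cases $\Gamma$ is closed under restrictions, $B_\beta\in\Gamma(\beta)$, and $\Gamma(\beta_0)=\{B_{\beta_0}\}$. Take a full extension of $p$ of height $\beta_0$, and add $\Gamma(\beta)$ to its last coordinate at each $\beta\ge\beta_0$. The result is a condition $p'$, and (Q4) gives the conclusion.
\end{proof}

\begin{lemma}\label{l:key}
Work in $V'$, and let $p\in Q$ and $n<\oo$.
\begin{enumerate}
\item If $D\subseteq Q$ is dense below $p$, there is $\beta\geq\alpha_p$ such that each $a\in[T_\beta]^{\le n}$ lying over $p$ lies over some $q\le p$ in $D$.
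\item If $p$ forces that $\tau$ is a cofinal branch of $S$ not in $V'$, there is $\beta\geq\alpha_p$ such that each $a\in[T_\beta]^{\le n}$ lying over $p$ lies over two extensions of $p$ which force incomparable nodes into $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise the counterexamples form a system over $p$. Prune it, and take $p'$ from Lemma \ref{l:promise}. Any $q\le p'$ in $D$ gives a contradiction.

(2) Let $e(a)$ be the set of $y\in S$ such that $a$ lies over some $q\le p$ forcing $y\in\tau$. Note that $e(a\uhr\gamma)\subseteq e(a)$. So if (2) fails, there is a pruned system $B$ over $p$ such that $e(a)$ is a chain for all its members $a$. Take $p'$ from Lemma \ref{l:promise}. As $\tau$ is forced to be new, there are $q_0,q_1\le p'$ forcing incomparable nodes $y_0,y_1$ into $\tau$. Choose $a_j\in B_{\alpha_{q_j}}$ with $a_j\subseteq W_{q_j}$. For $\beta\ge\gamma=\max(\alpha_{q_0},\alpha_{q_1})$, let
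\[B^*_\beta=\{a'_0\cup a'_1: a'_j\in B_\beta\text{ and }a'_j\uhr\alpha_{q_j}=a_j\text{ for }j<2\},\]
and let $B^*_\beta=B^*_\gamma\uhr\beta$ for $\alpha_p\le\beta<\gamma$. This is again a pruned system over $p$, so Lemma \ref{l:promise} gives some $p''\le p$. Take $q\le p''$ of height at least $\gamma$ which forces into $\tau$ a node $y$ higher than $y_0$ and $y_1$. Some $a'_0\cup a'_1\in B^*_{\alpha_q}$ is contained in $W_q$. Then $y,y_j\in e(a'_j)$ for both $j$. So $y$ extends both $y_0$ and $y_1$, which is impossible.
\end{proof}

\subsection*{How do we pass a limit level?}
Fix a model $M$ and let $\delta=M\cap\omg$. A \emph{branch for $M$} is a cofinal branch $z$ of $T\cap M=T^{I\cap M}_{<\delta}$, and $z\uhr\beta$ is its node of height $\beta$. We identify the nodes of $T^{I\cap M}_\delta$ with the branches below them.

A \emph{commitment} is a pair $(F,\psi)$, where $F$ is a finite set of branches for $M$, and $\psi$ is a partial function from $\bigcup F$ to $\oo$ whose domain is finite below each level $\beta<\delta$. A condition $p\in Q\cap M$ \emph{obeys} it if $F\uhr\alpha_p\subseteq W_p$ and $\varphi_p\cup\psi$ is a function. For $E\subseteq\mc R\subseteq Q\cap M$, we say that $E$ is \emph{large in $\mc R$} if whenever $p\in\mc R$ obeys a commitment, some $q\le p$ in $E$ obeys it too.

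\begin{lemma}\label{l:large}
Let $p_0\in Q\cap M$ and $\mc R=\{p\in Q\cap M:p\le p_0\}$.
\begin{enumerate}
\item If $D\in M$ is dense in $Q$, then $D\cap\mc R$ is large in $\mc R$.
\end{enumerate}
Suppose also that $S\in M$ is a Suslin tree adding no uncountable chain to $T$, and $s,t\in S_\delta$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $p_0$ forces that $\dot A\in M$ names a maximal antichain of $S$, then the set of $q\in\mc R$ which force that $s$ extends a member of $\dot A$ is large in $\mc R$.
\item If $u\subsetneq s$ and $(p_0,u)\in Q\times S$ forces that $\tau\in M$ names a cofinal branch of $S$ not in $V[b]$, then $\{q\in\mc R:(q,s)\Vdash t\notin\tau\}$ is large in $\mc R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in\mc R$ obey $(F,\psi)$. In (1), put $V'=V$ and $M'=M$. In (2) and (3), take a generic $b$ through $s$ and put $V'=V[b]$ and $M'=M[b]$. Since $M'\cap V=M$, it is enough to find $q$ in $M'$. In (2), let
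\[D=\{q:q\Vdash v\in\dot A\text{ for some }v\in b\},\]
which is dense below $p_0$ by the genericity of $b$. In (3), view $\tau$ as a $Q$-name over $V'$.

Choose in $M'$ a countable $N\prec H(\lambda)^{V'}$, for a suitably large $\lambda<\theta$, that contains $Q$, $p$ and whichever of $D,S,b,\dot A,\tau$ are in use. As $N\cap\omg<\delta$, only finitely many nodes of $\dom\psi$ have height in $N$. They lie in $T^{J_p}$, hence in $N$. Let $p_1\in N$ be a full extension of $p$ which is higher than all these nodes and obeys $(F,\psi)$. Apply Lemma \ref{l:key} in $N$ to $p_1$ and $n=|F|$, obtaining $\beta\in N$. The set $F\uhr\beta$ belongs to $N$ and lies over $p_1$. If it lies over some $q\le p_1$, then $q$ obeys $(F,\psi)$, because $\dom\psi$ has no nodes with height in $(\alpha_{p_1},\beta]$.

In (1) and (2), there is such a $q$ in $D\cap N$. In (2), its witness $v$ can be taken in $b\cap M$, so $v\subseteq s$. In (3), two such conditions in $N$ force incomparable nodes of $N$ into $\tau$. So one of them, $q$, forces into $\tau$ a node $y\in M$ with $y\not\subseteq t$. Some $v\in b\cap M$ satisfies $(q,v)\Vdash y\in\tau$, and hence $(q,s)\Vdash t\notin\tau$.
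\end{proof}

During the iteration, level $\delta$ of $T$ is known only up to countably many possibilities. We describe these as follows.

\begin{dfn}
A \emph{cap} for $M$ consists of a countable set $Z$ of branches for $M$, a function $h_z$ into $\oo$ on a cofinal subset of $z$ of type $\oo$ for each $z\in Z$, and a countable set $\mc H_p$ of families of finite subsets of $Z$ for each $p\in Q\cap M$. We require that
\begin{enumerate}[(C1)]
\item every node of $T\cap M$ lies on infinitely many members of $Z$, and
\item $H\uhr\beta\in\Gamma_p(\beta)$ whenever $H\in\mc H_p$ and $\alpha_p\le\beta<\delta$.
\end{enumerate}
Let $\bar p=(p_n)_{n<\oo}$ be decreasing in $Q\cap M$, with heights cofinal in $\delta$. Put $\varphi=\bigcup_n\varphi_{p_n}$ and
\[Z(\bar p)=\{z\in Z:z\subseteq\dom\varphi,\ h_z\subseteq^*\varphi\}.\]
We say that $\bar p$ \emph{fits} the cap if every node of $\dom\varphi$ lies on infinitely many members of $Z(\bar p)$, and $\{a\in H:a\subseteq Z(\bar p)\}$ is dispersed for all $H\in\bigcup_n\mc H_{p_n}$.
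\end{dfn}

The \emph{true cap} has $Z=T^{I\cap M}_\delta$, the functions $h_x$ defined earlier, and $\mc H_p=\Gamma_p(\delta)$. It satisfies (C1), since a node in $M$ has infinitely many extensions on some level, and by elementarity on a level below $\delta$.

\begin{obs}\label{o:bound}
If $\bar p$ fits the true cap and $Z'$ is any cofinite subset of $Z(\bar p)$, then $\bar p$ has a lower bound $q(\bar p,Z')$ of height $\delta$ whose top level is $Z'$.
\end{obs}
\begin{proof}
Take the unions of the $J_{p_n}$, of the $\varphi_{p_n}$, and of the $\Gamma_{p_n}(\beta)$ for $\beta\ge\delta$. Give the nodes of $Z'$ the value $0$; any other values would do as well.
\end{proof}

\begin{lemma}\label{l:fusion}
Let $E_n$ $(n<\oo)$ be large in $\mc R$, and suppose that for each $\beta<\delta$ some $E_n$ consists of conditions of height above $\beta$. Let $p_0\in\mc R$ obey $(F_0,\psi_0)$. Given countably many caps, there is a decreasing sequence $\bar p$ starting with $p_0$ which fits all of them, such that each $p_{n+1}$ belongs to $E_n$ and obeys $(F_0,\psi_0)$.
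\end{lemma}
\begin{proof}
We also build increasing commitments $(F_n,\psi_n)$ obeyed by $p_n$. A task at step $n$ consists of one of the caps and either a node $w\in W_{p_m}$ or a family $H\in\mc H_{p_m}$, where $m\le n$. We arrange that every task which arises is treated infinitely often.

First we find a finite $a\subseteq Z\setminus F_n$ with $a\uhr\alpha_{p_n}\subseteq W_{p_n}$. For a node $w$, use (Q1) and (C1) to get such an $a=\{z\}$ with $w\in z$. For a family $H$, we have $H\uhr\alpha_{p_n}\in\Gamma_{p_n}(\alpha_{p_n})$ by (C2). So (Q4) gives such an $a\in H$, even with $a\uhr\alpha_{p_n}$ disjoint from $F_n\uhr\alpha_{p_n}$.

Let $F_{n+1}=F_n\cup a$. Choose a level above $\alpha_{p_n}$ on which the members of $F_{n+1}$ are distinct. Obtain $\psi_{n+1}$ by adding to $\psi_n$ the part of $h_z$ above this level, for each $z\in a$. Then $p_n$ obeys $(F_{n+1},\psi_{n+1})$, and we choose $p_{n+1}\le p_n$ in $E_n$ obeying it. In the end $a\subseteq Z(\bar p)$. The sets $a$ chosen at different steps are disjoint, so $\bar p$ fits every cap.
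\end{proof}

Call $\bar p$ \emph{$M$-generic} if it meets every dense open set in $M$. By Lemmas \ref{l:large}(1) and \ref{l:fusion}, each $p_0\in Q\cap M$ starts an $M$-generic sequence which fits any prescribed countably many caps.

\subsection*{The proof of Theorem \ref{t:step}}
By Observation \ref{o:bound}, each condition in $M$ starts an $M$-generic sequence with a lower bound. So $Q$ is proper and adds no reals. By Lemma \ref{l:full}, the union of the $\varphi_p$ in the generic filter gives a uniformization of $h^i$ on a subtree $W^i$ of $T^i$, for each $i\in I$. This proves (1).

For (2), suppose that $p_0$ forces $\dot A$ to be a maximal antichain of $S$. Include among the $E_n$ the sets from Lemma \ref{l:large}(2) for all $s\in S_\delta$. The lower bound forces $\dot A\subseteq S_{\le\delta}$, so $S$ remains Suslin. Next, suppose that $(p_0,u)$ forces $\tau$ to be a cofinal branch of $S$ outside $V[b]$. Fix $s\in S_\delta$ above $u$, and include the sets from Lemma \ref{l:large}(3) for all $t\in S_\delta$. If $q$ is the lower bound, then $(q,s)$ forces that $\tau$ misses $S_\delta$, a contradiction.

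Part (3) follows from the next two claims.

\begin{clm}
Let $\mc N=(N_j)_{j\le\rho}$ be a tower, $\delta_j=N_j\cap\omg$, and $p\in Q\cap N_0$. Let $F\subseteq T_{\delta_\rho}$ be a finite set lying over $p$. Let $\psi$ be a finite partial function from the downward closure of $F$ to $\oo$ which is compatible with $\varphi_p$. Then there is an $\mc N$-generic $q\le p$ of height $\delta_\rho$ with $F\subseteq W_q$ and $\psi\subseteq\varphi_q$.
\end{clm}
\begin{proof}
We use induction on $\rho$. If $\rho=j+1$, apply the hypothesis to $(N_k)_{k\le j}$, with $F$ and $\psi$ cut at level $\delta_j$. By elementarity there is a witness in $N_\rho$. Apply the case of a single model to this witness.

Suppose that $\rho$ is $0$ or a limit, and let $M=N_\rho$. Add disjoint tails of the functions $h_x$, $x\in F$, to the part of $\psi$ below level $\delta_\rho$, so as to get a commitment $(F,\psi_0)$ obeyed by $p$. If $\rho=0$, take $\mc R$ and the large sets from Lemma \ref{l:large}(1), with $p_0=p$.

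If $\rho$ is a limit and $j<\rho$, let $E_j$ consist of those $q\le p$ which, for some $k\in[j,\rho)$, belong to $N_{k+1}$, have height $\delta_k$, and are $(N_l)_{l\le k}$-generic. Put $\mc R=\{p\}\cup E_0$. To see that $E_j$ is large in $\mc R$, let $q\in E_0$, with witness $k$, obey a commitment. Take $k'<\rho$ above $j$ and $k$. Apply the hypothesis inside $N_{k'+1}$ to $q$, the tower $(N_l)_{k<l\le k'}$, and the commitment cut at level $\delta_{k'}$. For $q=p$, use $(N_l)_{l\le j}$ in the same way.

In both cases, Lemma \ref{l:fusion} gives a sequence $\bar p$ which meets these large sets and fits the true cap, with $F\subseteq Z(\bar p)$. Take $q(\bar p,Z(\bar p))$, and adjust its values on $F$ to agree with $\psi$. For limit $\rho$, it is $N_\rho$-generic by the continuity of the tower.
\end{proof}

\begin{clm}\label{c:pic}
Let $M,M'$ be models containing $Q$, let $\sigma:M\to M'$ be an isomorphism fixing $M\cap M'$ pointwise, and let $p\in Q\cap M$. There is an $M$-generic sequence $\bar p$ starting with $p$ such that all $p_n$ and $\sigma(p_n)$ have a common lower bound.
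\end{clm}
\begin{proof}
The true cap for $M'$ pulls back under $\sigma$ to a cap for $M$. Take an $M$-generic $\bar p$ which fits both this cap and the true cap for $M$. Then $\bar p'=(\sigma(p_n))_{n<\oo}$ fits the true cap for $M'$. Let $q,q'$ be the lower bounds of $\bar p,\bar p'$ from Observation \ref{o:bound}, with no nodes deleted. They have the same height $\delta$. If $i\in J_q\cap J_{q'}$, then $\sigma(i)=i$. So $\varphi_q$ and $\varphi_{q'}$ have the same restriction to $T^i_{<\delta}$, and hence to $T^i_{\le\delta}$. Taking unions in each coordinate, levelwise in the last one, gives a condition below $q$ and $q'$.
\end{proof}

The bound in Claim \ref{c:pic} extends $p$ and $\sigma(p)$ and is generic for both models. It forces $r\in\dot G\leftrightarrow\sigma(r)\in\dot G$ for all $r\in Q\cap M$. This is what the $\oo_2$-p.i.c.\ demands \cite[Chapter VIII, Definition 2.1]{Sh}, and Theorem \ref{t:step} is proved.

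\subsection*{Why does the iteration add no reals?}
Assume CH. Let $(P_\gamma)_{\gamma\le\oo_2}$ be the countable support iteration whose $\gamma$th iterand $\dot Q_\gamma$ is the poset $Q$ for the family of \emph{all} pairs $(T,h)$ in $V^{P_\gamma}$, where $T$ is an Aronszajn tree without Suslin subtrees and $h$ is a ladder colouring. By (I1) and (I2), $P=P_{\oo_2}$ is proper and $\oo_2$-cc.

For $\gamma\in M$, let $\Gen(M,\gamma)$ be the set of filters on $P_\gamma\cap M$ which meet all dense sets in $M$. A condition \emph{bounds} such a filter $g$ if it forces $g\subseteq\dot G_\gamma$. For $\xi\le\gamma$, $g\in\Gen(M,\xi)$ and $g'\in\Gen(M,\gamma)$, we write
\[g\to_{\mc N}g'\]
if \emph{every} $\mc N$-generic bound of $g$ in $P_\xi$ is the restriction of a bound of $g'$ in $P_\gamma$.

\begin{obs}\label{o:compose}
Suppose that $g\to_{\mc N}g'$, and that the first model of a tower $\mc N'$ contains $M$ and $g'$. If $q$ bounds $g$ and is generic for both towers, then $q$ is the restriction of an $\mc N'$-generic bound of $g'$.
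\end{obs}
\begin{proof}
The condition $q$ forces that some bound $r$ of $g'$ has $r\uhr\xi\in\dot G_\xi$. The set of bounds of $g'$ belongs to $N'_0$, and $q$ is $N'_0$-generic. So $q$ forces that there is such an $r$ in $N'_0$. Apply (I1).
\end{proof}

The proof of the next lemma follows Shelah's argument \cite[Chapter V, \S7]{Sh}, as presented in \cite[Section 5]{Ab}.

\begin{lemma}\label{l:nnr}
For each $\gamma\le\oo_2$, $P_\gamma$ adds no reals. Moreover, whenever $\xi\le\gamma$ are in a model $M$, there is $\rho=\rho(M,\xi,\gamma)<\omg$ with the following property. Suppose that $\mc N=(N_j)_{j\le\rho}$ is a tower with $M\in N_0$, that $g\in\Gen(M,\xi)\cap N_0$, and that $p\in P_\gamma\cap M$ has $p\uhr\xi\in g$. Then there is $g'\in\Gen(M,\gamma)$ with $p\in g'$ and $g\to_{\mc N}g'$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. The first assertion follows from the second with $\xi=0$, since a bound of $g'$ decides all names for reals in $M$. The case $\xi=\gamma$ is trivial, so let $\xi<\gamma$.

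Suppose $\gamma=\beta+1$. We use a tower $\mc N'$ suitable for $\xi$ and $\beta$, followed by one more model $N$. By induction and elementarity, there is $g_1\in\Gen(M,\beta)\cap N$ with $p\uhr\beta\in g_1$ and $g\to_{\mc N'}g_1$. By Observation \ref{o:compose}, it suffices to find $g'\ni p$ with $g_1\to_{(N)}g'$. We may assume that $g_1$ has an $N$-generic bound, since otherwise any $g'\ni p$ works.

Let $\pi:M\to\bar M$ be the transitive collapse and $M^*=\bar M[\pi[g_1]]$. For every $V$-generic $G\subseteq P_\beta$ containing $g_1$, the collapse of $M[G]$ is $M^*$, and it sends $\dot x^G$ to $\pi(\dot x)^{\pi[g_1]}$. The definitions of a cap and of fitting refer only to the model and to sets built from its elements. So they make sense for $M^*$, they are absolute, and the collapse respects them.

Fix one such $G$. In $V[G]$, take an $M[G]$-generic sequence in $Q_\beta$ which starts with $p(\beta)^G$ and fits the preimages of all those caps for $M^*$ that belong to $N$. Its image in $M^*$ belongs to $V$, because $P_\beta$ adds no reals. In $V$, write this image as $(\pi(\dot x_n)^{\pi[g_1]})_{n<\oo}$ with $\dot x_n\in M$. Together with $g_1$, it generates a filter $g'\in\Gen(M,\gamma)$ containing $p$.

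Now let $q$ be any $N$-generic bound of $g_1$, and let $G\ni q$ be generic. The true cap for $M[G]$ belongs to $N[G]$. Its image under the collapse is hereditarily countable, so it lies in $N[G]\cap V=N$. Hence $(\dot x_n^G)_{n<\oo}$ fits the true cap and has a lower bound. Appending to $q$ a name for this lower bound gives a bound of $g'$.

Suppose next that $\gamma$ is a limit. Let $\xi=\gamma_0<\gamma_1<\dots$ be cofinal in $M\cap\gamma$, and let $(D_n)_{n<\oo}$ list the dense open subsets of $P_\gamma$ in $M$. Choose $\rho$ so that the tower consists of consecutive blocks $\mc N^n$, of the lengths required for $\gamma_n$ and $\gamma_{n+1}$, followed by their union. Starting from $p_0=p$ and $g_0=g$, choose $p_{n+1}\le p_n$ in $D_n\cap M$ with $p_{n+1}\uhr\gamma_n\in g_n$. This is possible because $g_n$ is generic over $M$ and contains $p_n\uhr\gamma_n$. Then choose $g_{n+1}\in\Gen(M,\gamma_{n+1})$ in the first model of $\mc N^{n+1}$, with $p_{n+1}\uhr\gamma_{n+1}\in g_{n+1}$ and $g_n\to_{\mc N^n}g_{n+1}$. Let $g'$ be generated by the $p_n$.

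Let $q_0$ be an $\mc N$-generic bound of $g$. By Observation \ref{o:compose}, we get bounds $q_n$ of $g_n$ such that $q_{n+1}\uhr\gamma_n=q_n$ and $q_n$ is generic for the part of $\mc N$ from $\mc N^n$ on. Their union forces $p_m\uhr\gamma_n\in\dot G_{\gamma_n}$ for all $m,n$. As the support of $p_m$ is contained in $M$, the union bounds $g'$.
\end{proof}

\subsection*{Why are the generic subtrees rigid at the end?}
The filter $g'$ in Lemma \ref{l:nnr} is chosen before the bound of $g$. We combine this with the freedom in Observation \ref{o:bound}.

\begin{lemma}\label{l:rigid}
$P$ forces that each subtree $W^i$ added by the first iterand is rigid.
\end{lemma}
\begin{proof}
Suppose that $p$ forces $\dot f:W^i\uhr\dot D\to W^i$ to be a tree map with $\dot f(w)=w'\ne w$. We may assume $w\in W_{p(0)}$. Take a model $M$, and let $\delta=M\cap\omg$. Take an $M$-generic sequence $\bar p$ in $Q_0$ which starts with $p(0)$ and fits the true cap. It generates some $g\in\Gen(M,1)$. By Lemma \ref{l:nnr}, there are a tower $\mc N$ with $M,\bar p\in N_0$ and a filter $g'\in\Gen(M,\oo_2)$ such that $p\in g'$ and $g\to_{\mc N}g'$.

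Pick $t\in Z(\bar p)$ above $w$. For every $\beta<\delta$, the filter $g'$ decides whether $\beta\in\dot D$ and, if so, the value of $\dot f(t\uhr\beta)$. Let $t'$ be the union of these values. It extends $w'$, so $t'\ne t$. The condition
\[q(\bar p,Z(\bar p)\setminus\{t'\})\]
belongs to $N_0$, so it has an $\mc N$-generic extension in $Q_0$. This extension bounds $g$, and is therefore the restriction of a bound $r$ of $g'$. Now $r$ forces that $\delta\in\dot D$, $t\in W^i$ and $\dot f(t)=t'$. But it also forces $t'\notin W^i$, a contradiction.
\end{proof}

\subsection*{Why do Suslin trees get no new embeddings?}
\begin{lemma}\label{l:faithful}
Every $P_\gamma$ is $S$-faithful for every Suslin tree $S$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. By Fact \ref{f:nobranch} and Theorem \ref{t:step}(2), $Q_\beta$ is $S$-faithful over $V[G_\beta]$. So a cofinal branch of $S$ in $V[G_{\beta+1}][b]$ lies in $V[G_\beta][b]$, hence in $V[b]$. This settles the successor step.

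Let $\gamma$ be a limit. By (I3), $P_\gamma$ preserves $S$. Suppose that $(p,u)$ forces $\tau$ to be a cofinal branch of $S$ outside $V[b]$. Take a model $M$, list the nodes of $S$ of height $M\cap\omg$ as $(t_n)_{n<\oo}$, and let $s$ be one of them above $u$. Let $0=\gamma_0<\gamma_1<\dots$ be cofinal in $M\cap\gamma$. We construct $M$-generic conditions $q_n\in P_{\gamma_n}$ with $q_{n+1}\uhr\gamma_n=q_n$, and names $\dot p_n$ for members of $P_\gamma\cap M$ with $\dot p_0=\check p$. Here $q_n$ forces $\dot p_n\uhr\gamma_n\in\dot G_{\gamma_n}$, and $\dot p_{n+1}$ is a $P_{\gamma_n}$-name such that $q_n$ forces
\[\dot p_{n+1}\le\dot p_n,\qquad\dot p_{n+1}\uhr\gamma_n\in\dot G_{\gamma_n},\qquad(\dot p_{n+1},s)\Vdash^V t_n\notin\tau.\]

To find $\dot p_{n+1}$, let $G\ni q_n$ be generic, put $p_n=\dot p_n^G$, and let $b\ni s$ be generic over $V[G]$. Consider
\[C=\{y\in S:(r,v)\Vdash y\in\tau\text{ for some $v\in b$ and $r\le p_n$ with }r\uhr\gamma_n\in G\}.\]
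Extend $G$ to a filter $G_\gamma\ni p_n$ generic over $V[b]$. The value of $\tau$ is contained in $C$. If $C$ were a chain, this value would equal $C$. It would then lie in $V[G][b]$, and by induction in $V[b]$. So $C$ has two incomparable elements. They can be found, with their witnesses, in $M[G][b]\cap V=M$. One of them is not below $t_n$, and its witness $(r,v)$ has $v\subseteq s$. This $r$ serves as $p_{n+1}$. Then (I1), applied to $\dot p_{n+1}\uhr\gamma_{n+1}$, gives $q_{n+1}$.

As in the proof that properness is preserved, $q=\bigcup_nq_n$ forces all $\dot p_n$ into $\dot G_\gamma$. So $(q,s)$ forces that $\tau$ is a cofinal branch containing no $t_n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{t:main}(a)]
Lemmas \ref{l:faithful} and \ref{l:rigid} give (A) and (B) of Main Lemma \ref{l:main} for $P$. For (C), fix distinct indices $i_\nu$ $(\nu<\omg)$ of the first iterand. Let $c(\nu)$ be the value, modulo $3$, of the generic function at the root of $T^{i_\nu}$. An uncountable family of disjoint pairs in $V$ has a member whose two indices lie outside a given $J_p$, and Lemma \ref{l:full} lets us prescribe both values. Since $P$ adds no reals, (C) follows.

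Let $G\subseteq P$ be generic. By the $\oo_2$-cc, any linear order on $\omg$ in $V[G]$ belongs to some $V[G_\xi]$ with $\xi<\oo_2$. This model satisfies CH, and by (I4), $V[G]$ is its extension by the same iteration as defined there. Main Lemma \ref{l:main} over $V[G_\xi]$ now gives $\DM$. Likewise, a ladder colouring and an Aronszajn tree without Suslin subtrees in $V[G]$ belong to some $V[G_\xi]$. The tree has no Suslin subtree in $V[G_\xi]$, since such a subtree would remain Suslin. So $Q_\xi$ adds a uniformization, and its domain is rigid in $V[G]$ by Lemma \ref{l:rigid}.
\end{proof}

\subsection*{The ccc construction}
We now make no assumption on the ground model. Let $\mc K$ be the class of ccc posets of size $\le\omg$ whose product with each Suslin tree is ccc. Take a finite support iteration of length $(2^\omg)^+$ which considers each poset on $\omg$ cofinally often, and forces with it whenever it is in $\mc K$ at that stage. A Suslin tree of any intermediate model stays Suslin, by the usual $\Delta$-system argument at limit stages. So a member of $\mc K$ in the final model $V_1$ is in $\mc K$ in every intermediate model containing it. Thus $V_1$ satisfies $\mathrm{MA}_{\omg}$ for $\mc K$.

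The next lemma adapts Laver's theorem \cite{La} to this fragment of Martin's Axiom.

\begin{lemma}\label{l:laver}
Over $V_1$, every probability measure algebra $(\mathbb B,\mu)$ forces that each Aronszajn tree without Suslin subtrees is special.
\end{lemma}
\begin{proof}
Let $\prec$ name a copy of such a tree on $\omg$, with $x\prec y$ only if $x<y$. Put $m(x,y)=\mu\bv{x\prec y}$. Let $K$ be the poset of finite partial functions $k$ from $\omg$ to $\oo$ such that for all $y\in\dom k$,
\[\sum\{m(x,y):x\in\dom k,\ k(x)=k(y)\}<1.\]
Any point can be added to a condition with a new colour. So if $K\in\mc K$, there is a total $k$ for which all these sums are at most $1$. By the Borel--Cantelli lemma, $\mathbb B$ forces that each $y$ has only finitely many predecessors of its own colour. Then each colour class is a countable union of antichains, as required.

It remains to show that $K$ is ccc in $V'$, where $V'$ is $V_1$ or an extension $V_1[b]$ by a Suslin tree $S$. In $V'$, $\mathbb B$ is still a measure algebra, and it still forces that $\prec$ has no uncountable chain. Indeed, $\mathbb B$ has the Knaster property, so $S$ is Suslin in $V_1^{\mathbb B}$ and Fact \ref{f:nobranch} applies there.

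Suppose that $(k_\nu)_{\nu<\omg}$ is an antichain in $V'$. We may assume that the domains form a $\Delta$-system and that the conditions agree on the root. We may also assume that the remainders $a_\nu$ have size $n$, lie above the root and increase with $\nu$, and that all the displayed sums are below $1-n\varepsilon$ for a fixed $\varepsilon>0$. For $\nu<\nu'$, incompatibility gives $x\in a_\nu$ and $y\in a_{\nu'}$ with $m(x,y)\ge\varepsilon$. Let $\mc U$ be a uniform ultrafilter on $\omg$. There are an uncountable $\Lambda\subseteq\omg$ and points $x_\nu,y_\nu\in a_\nu$ such that for each $\nu\in\Lambda$, we have $m(x_\nu,y_{\nu'})\ge\varepsilon$ for $\mc U$-most $\nu'$.

For $\nu\in\Lambda$, let $f_\nu$ be the weak limit in $L^2(\mu)$, along $\mc U$, of the indicators of $\bv{x_\nu\prec y_{\nu'}}$. Then $f_\nu\ge0$ and $\int f_\nu\ge\varepsilon$. For finite $F\subseteq\Lambda$, we have $\sum_{\nu\in F}f_\nu\le1$ on the event that the $x_\nu$, $\nu\in F$, are pairwise incomparable, since the same holds for the indicators. The events $\{f_\nu\ge\varepsilon/2\}$ have positive measure. As $\mathbb B$ is ccc, some generic filter contains uncountably many of them. In that extension, the corresponding $x_\nu$ contain no antichain of size above $2/\varepsilon$. By $\omg\to(\omg,\oo)^2$ they contain an uncountable chain, a contradiction.
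\end{proof}

Let $\mathbb B_\kappa$ be the measure algebra of $2^\kappa$. The following is the counterpart of Lemma \ref{l:rigid}, and it holds over any ground model.

\begin{lemma}\label{l:random}
If $T$ is a special Aronszajn tree and $\kappa\ge\omg$, then $\mathbb B_\kappa$ adds a rigid subtree of $T$.
\end{lemma}
\begin{proof}
Let $n:T\to\oo$ be injective on chains. Assign disjoint countably infinite blocks of coordinates to the nodes of $T$. Let $d_t$ be an event of measure $2^{-n(t)-2}$ depending only on the block of $t$. In the extension, let $U$ be the set of $t$ such that no $d_s$ with $s\subseteq t$ occurs, and let $W$ be the set of nodes with uncountably many extensions in $U$. The events $\bv{U\cap T_\beta\ne\emptyset}$ decrease and have measure at least $1/2$. So $W$ is a subtree with probability at least $1/2$. Among $\oo$ independent repetitions, one almost surely gives a subtree. Hence it suffices to show that $W$ is rigid whenever it is nonempty.

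Suppose that $e\in\mathbb B_\kappa$ forces $\dot f:W\uhr D\to W$ to be a tree map with $\dot f(w)=w'\ne w$. By the ccc we may take $D$ in the ground model. Let $M$ be a model and $\delta=M\cap\omg\in D$. There are $t\supseteq w$ and $t'\supseteq w'$ in $T_\delta$ such that
\[e^*=e\wedge\bv{t\in W}\wedge\bigwedge_{\beta\in D\cap\delta}\bv{\dot f(t\uhr\beta)=t'\uhr\beta}\]
has positive measure. The event $\bv{t\in W}$ depends only on the blocks of nodes comparable with $t$. Each of the other events belongs to $M$, and so depends only on coordinates in $M$. The block of $t'$ is disjoint from $M$, and therefore $e^*$ is independent of $d_{t'}$. But then $e^*\wedge d_{t'}$ is a condition forcing $\dot f(t)=t'\notin W$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{t:main}(b)]
We may assume $\kappa\ge\oo_2$. Force with $\mathbb B_\kappa$ over $V_1$. The whole extension is ccc, preserves all Suslin trees, and satisfies $2^\oo\ge\kappa$. A linear order on $\omg$ in the final model belongs to an extension $V_2$ of $V_1$ by $\omg$ of the coordinates. The final model is a $\mathbb B_\kappa$-extension of $V_2$, and we check the hypotheses of Main Lemma \ref{l:main} over $V_2$.

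The algebra $\mathbb B_\kappa$ preserves Suslin trees and is still a measure algebra in $V_2[b]$. Its square is ccc there, so it adds no cofinal branches to trees of height $\omg$. This gives (A). Lemmas \ref{l:laver} and \ref{l:random} give (B). For (C), read independent, uniformly distributed values $c(\nu)\in3$ from disjoint blocks of coordinates. A real $r$ depends on countably many coordinates, and all but countably many of the values $c(\nu)$ are random over the extension by these coordinates. An uncountable family of disjoint pairs in $V_2[r]$ has infinitely many pairs avoiding the exceptions, so almost surely all nine values occur.
\end{proof}

\section{Closing remarks}

There are three directions in which the Main Theorem cannot be strengthened. First, CH cannot be replaced by $\diamondsuit$ in the extension, since $\diamondsuit$ gives a minimal Countryman line \cite{CEM}. Second, the uniformization in part (a) cannot cover Suslin trees: under CH, each Suslin tree $S$ has a ladder colouring with no $S$-uniformization \cite{So2}. So in our model, an Aronszajn tree has no Suslin subtree exactly when all ladder colourings can be uniformized on each of its subtrees.

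Third, rigidity cannot be extended to partial maps, as it can for sets of reals under CH. Countryman lines exist in ZFC, and their squares are countable unions of chains. So any injection without fixed points on an uncountable subset of such a line is increasing on an uncountable set.

Our proof uses how the model was built, whereas Moore's result follows from CH and a uniformization axiom. This suggests two questions.

\begin{quest}
Assume CH, and that every ladder colouring has a $T$-uniformization for every Aronszajn tree $T$ without Suslin subtrees. Can there be a minimal Suslin line?
\end{quest}

\begin{quest}
Is it consistent that $\pm\omg$ are the only minimal uncountable linear orders, while some Aronszajn line has no uncountable rigid suborder?
\end{quest}

\end{document}
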